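# Direct Counting of the Half-odd Topological Number of a Single Dirac Cone in a Non-Abelian Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the half-odd topological number of one Dirac cone can be measured on its own, while all partner cones stay massless and the total Hall conductivity is an integer. In our scheme, cold fermions are prepared in a quantum Hall state of a non-Abelian optical lattice with a weak Abelian flux $\Phi$. The non-Abelian fluxes are ramped to the $\pi$-flux point, and the atoms in a momentum window around one cone are counted. We prove that the count per site equals the area fraction of the window plus $\nu\Phi$, where $\nu$ is half-odd, with an error smaller than every power of $\Phi$. Without the ramp there is a $\Phi^2$ correction, which we obtain in closed form. We also prove that the numbers $\nu$ add up exactly to the Chern number, and that they can be read from time-of-flight images of a strip of the gas.

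## I. INTRODUCTION

The Hall plateaus of graphene [1] are explained by assigning a half-odd number $\ell+1/2$ to each Dirac cone, as suggested by the parity anomaly [2]. On a lattice the cones have partners [3], and the Thouless–Kohmoto–Nightingale–den Nijs (TKNN) formula makes the total Hall conductivity an integer in every gap [4]. Watanabe, Hatsugai and Aoki [5] therefore shifted the cones in energy and found numerically that the Chern numbers match sums of half-odd numbers. Mei, Zhu, Feng, Zhang and Oh [6] obtained such shifts in a non-Abelian optical lattice and found the same match at flux $1/121$. Neither paper derives the match, and both conclude that TKNN permits only indirect evidence for the separate terms.

Since then, the total conductivity of the honeycomb lattice near its Dirac energy has been established rigorously [7]. Half-quantized responses have also been observed in systems with one unpaired cone [8], in a semi-magnetic topological insulator [9] and recently with dysprosium atoms at a topological transition [10]. The conductivity at such transitions has been derived in Ref. [11], and approximate half plateaus have been proposed for shifted massive cones [12]. These half-integers are total responses of gapless systems. They do not resolve an integer plateau into its half-odd terms, and Ref. [13] cautions against regarding such a term as a separate dc conductance.

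Cold atoms offer observables other than conductance. The density gives the Chern number through the Streda formula [14], and its response to strain gives a valley Hall coefficient [15]. Time-of-flight (TOF) images reveal integer Chern numbers [16], and the first-order effect of a magnetic field on a momentum-resolved density measures the Berry curvature [17]. A partial count of atoms, however, is not protected by TKNN, so there is no immediate reason for it to be sharply quantized.

In this paper we construct a partial count that is quantized at half-odd values to all orders in the flux. It gives the number of each cone separately, on any Landau plateau of that cone, and needs no symmetry between the cones. The proof uses three earlier ideas: fractional charge from a conjugation symmetry, counted with a smooth window [18]; the isolation of one phase-space well by filling the others [19]; and the index of a pair of projections [20]. The sum rule that we prove is expected from semiclassical quantization [21]. To our knowledge, the counting protocol, its quantization to all orders and the correction to the static count are new.

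## II. SIMULATING AND SEPARATING DIRAC CONES

Consider noninteracting two-component fermions on the square lattice, with the Hamiltonian [6,22]

$$H=-t\sum_{m,n}\left(c^\dagger_{m+1,n}e^{i\alpha\sigma_y}c_{m,n}+c^\dagger_{m,n+1}e^{i(\beta\sigma_x+2\pi\Phi m)}c_{m,n}\right)+\text{H.c.}\tag{1}$$

We take $0<\alpha,\beta<\pi$, set $t=\hbar=1$, and write $b=2\pi\Phi>0$. The flux may be irrational. The kinetic momenta $K_x=k_x$ and $K_y=k_y-bm$ obey $[K_x,K_y]=ib$. To a periodic function $f(k)=\sum_r f_re^{ir\cdot k}$, called a symbol, we associate the operator $\hat f=\sum_r f_re^{ir\cdot K}$, where

$$e^{ir\cdot K}|m,n\rangle=e^{-ibr_y(m-r_x/2)}|m-r_x,n-r_y\rangle .\tag{2}$$

Let $\tau$ be the trace per site and $\langle\cdot\rangle$ the Brillouin-zone average. Then $\tau(\hat f)=\langle\operatorname{tr}f\rangle$ and $|\tau(A)|\le2\|A\|$.

The one-particle Hamiltonian is $H=\hat h$, with $h=h_0+h_x\sigma_x+h_y\sigma_y$ and

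$$h_0=-2(\cos\alpha\cos k_x+\cos\beta\cos k_y),\qquad d\equiv(h_x,h_y)=-2(\sin\beta\sin k_y,\ \sin\alpha\sin k_x).$$

Our proof applies to any smooth periodic $h_0$ and $d$ for which $d$ has finitely many zeros $k_j$, with invertible Jacobians $J_j$. Define

$$\varepsilon_j=h_0(k_j),\qquad \eta_j=\operatorname{sgn}\det J_j,\qquad \omega_j^2=2b|\det J_j| .$$

For Eq. (1), the $k_j$ are $(0,0),(0,\pi),(\pi,0),(\pi,\pi)$, and $\omega_j^2=16\pi\Phi\sin\alpha\sin\beta$.

We assume that the Fermi pockets are separated and that the Fermi energy $\mu$ lies in a gap.

**(H1)** There are a compact energy interval $I$ and closed topological discs $B_j\ni k_j$ such that $|h_0-E|<|d|$ outside the interiors of the discs, for all $E\in I$. The discs and their periodic images are pairwise disjoint.

**(H2)** The energy $\mu$ lies in a fixed compact subset of the interior of $I$, and $\operatorname{dist}(\mu,\operatorname{spec}H)\ge b^{p}$ for some fixed $p>0$.

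For Eq. (1), the inequality in (H1) holds on the lines $k_x=\pm\pi/2$ and $k_y=\pm\pi/2$ whenever

$$|E|<E_*\equiv2\min\{\sin\alpha-|\cos\beta|,\ \sin\beta-|\cos\alpha|\}.\tag{3}$$

Thus (H1) holds for any compact $I\subset(-E_*,E_*)$, with $B_j$ a square of side slightly below $\pi$ centered at $k_j$. This range is nonempty throughout $\cos^2\alpha+\cos^2\beta<1$. We show below that (H2) with $p=2$ excludes only a set of $\mu$ of measure $O(\Phi)$.

A *window* for cone $j$ is a smooth periodic scalar function $0\le\chi\le1$ that equals $1$ near $B_j$ and $0$ near the other discs of the Brillouin zone. A smoothed quarter of the zone, with $\langle\chi\rangle=1/4$, is an example.

Before counting, we change the symbol along

$$h^\lambda=\lambda h_0+a_x(\lambda)h_x\sigma_x+a_y(\lambda)h_y\sigma_y ,\tag{4}$$

where the $a_i\ge1$ are smooth and $a_i(1)=1$. For Eq. (1), this is done by replacing $(\cos\alpha,\cos\beta)$ with $\lambda(\cos\alpha,\cos\beta)$, using the same laser intensities that shift the cones. The parameter $\lambda$ decreases from $1$ to $0$ with a fixed smooth profile whose derivatives all vanish at both ends. The duration is $T=b^{-\gamma}$, with any fixed $0<\gamma<1$. We denote the propagator by $U$. The ramp need not be adiabatic with respect to the Landau gaps, and levels of different cones may cross during it.

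## III. HALF-ODD TOPOLOGICAL NUMBER

Let $P$ be the Fermi projector of $H$. In operator form [4,23], the Hall conductivity in units of the conductance quantum is the integer

$$\mathcal C=\tau(\Omega(P)),\qquad \Omega(P)=-2\pi i\,P[\partial_xP,\partial_yP]P ,\tag{5}$$

where $\partial_i$ differentiates the symbol with respect to $k_i$. Write $\{f,g\}=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$ and $\varphi=\arg(h_x+ih_y)$. The notation $O(\Phi^\infty)$ means $O(\Phi^N)$ for every $N$.

**Theorem.** *Assume (H1) and (H2). For sufficiently small $\Phi$ there are numbers $\nu_j\in\mathbb Z+\frac12$, independent of the window and of the ramp, with the following properties for every window $\chi$ of cone $j$.*

*(i) The count after the ramp is*

$$\tau(\hat\chi\,UPU^\dagger)=\langle\chi\rangle+\nu_j\Phi+O(\Phi^\infty).\tag{6}$$

*(ii) The count without the ramp is*

$$\tau(\hat\chi P)=\langle\chi\rangle+\nu_j\Phi-\pi^2\Phi^2\left\langle\frac{\{\chi,\varphi\}\{h_0,\varphi\}}{|d|}\right\rangle+O(\Phi^3).\tag{7}$$

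*(iii) The part of Eq. (5) inside the window is $\tau(\hat\chi\,\Omega(P))=\nu_j+O(\Phi)$, and $\mathcal C=\sum_j\nu_j$ exactly.*

*(iv) Suppose also that $\varepsilon_j$ is interior to $I$ and that*

$$\nabla h_0(k_j)=0,\qquad |h_0-\varepsilon_j|<|d|\ \text{ on }B_j\setminus\{k_j\}.\tag{8}$$

*If $x_j=\operatorname{sgn}(\mu-\varepsilon_j)(\mu-\varepsilon_j)^2/\omega_j^2$ stays bounded and bounded away from the integers, then $\nu_j=\lfloor x_j\rfloor+\frac12$.*

Parts (i)–(iii) allow $|\nu_j|$ to be of order $1/\Phi$. The estimates below are uniform over windows with uniformly bounded derivatives that are constant on fixed neighborhoods of the discs. For Eq. (1) they are also uniform on compact sets of $(\alpha,\beta,\mu)$ with $|\mu|<E_*$. This includes the regime of Ref. [6], where the shifts are comparable to $\omega_j$.

For Eq. (1), condition (8) follows from $|\varepsilon_j|<E_*$. To see this, put $q=k-k_j$, $c=\cos\alpha\cos k_{j,x}$ and $c'=\cos\beta\cos k_{j,y}$. Then

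$$h_0-\varepsilon_j=2(cu+c'v),\qquad u=1-\cos q_x,\quad v=1-\cos q_y ,$$

and Eq. (3) gives $|c+c'|+|c'|<\sin\alpha$. If $q\ne0$ and $u\ge v$, then on $B_j$

$$|cu+c'v|=|(c+c')u-c'(u-v)|<u\sin\alpha\le|\sin q_x|\sin\alpha\le|d|/2 .$$

The case $v\ge u$ is symmetric.

We now prove the theorem.

**Tools.** We represent $K_x,K_y$ as a canonical pair on $L^2(\mathbb R;\mathbb C^2)$. This represents the lattice operator algebra faithfully, so norms and spectra are unchanged [19]. The map $f\mapsto\hat f$ becomes Weyl quantization with Planck constant $b$, and it extends to nonperiodic symbols. The derivatives become $\partial_x=(i/b)[K_y,\cdot\,]$ and $\partial_y=-(i/b)[K_x,\cdot\,]$.

Call an operator *regular* if its symbol is bounded with all derivatives, uniformly in $b$. Write $X\approx Y$ if $X-Y$ is $O(b^\infty)$ in norm. We use the following standard facts [24].

1. Regular operators form an algebra, and $\|\hat f\|\le C\sup|f|+O(b^{1/2})$. The symbol of $\hat f\hat g$ has the local expansion $fg+\frac{ib}2\{f,g\}+\cdots$. In particular, $\hat f\hat g\approx0$ if the supports are a positive distance apart.
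2. If $f$ is uniformly invertible, then $\hat f^{-1}$ is regular for small $b$ and its symbol has an expansion in $b$. If $f$ is uniformly invertible near $\operatorname{supp}g$, then $\hat g\approx X\hat f$ with $X$ regular.
3. A product containing a Schwartz symbol has a Schwartz symbol, and the expansion holds in that class. The trace norm is at most $b^{-1}$ times a Schwartz seminorm, and $\operatorname{Tr}\hat f\hat g=(2\pi b)^{-1}\int\operatorname{tr}fg$.

Let $\rho$ be smooth and compactly supported, and let $\rho_{\rm per}$ be the sum of its translates by $2\pi\mathbb Z^2$. For every $A$ in the lattice algebra,

$$\tau(\hat\rho_{\rm per}A)=\Phi\operatorname{Tr}(\hat\rho A).\tag{9}$$

Fact 3 gives this for $A=e^{ir\cdot K}$, and continuity gives the rest.

We say that an operator $A$, with norm bounded by a power of $1/b$, *lives in* a set $F$ if $\hat fA\approx0\approx A\hat f$ for every scalar cutoff $f$ supported a positive distance from $F$. Inserting a cutoff and using Fact 1 gives two rules. Multiplication by a regular operator preserves this property, and the product of two operators living in separated sets is $\approx0$.

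**Step 1: a Hamiltonian for one cone.** Choose a smooth $0\le\kappa_j\le1$, supported in $B_j$, that equals $1$ near all points of $B_j$ where $|h_0-E|\ge|d|$ for some $E\in I$. Fix $M>\max_{k,E\in I}|h_0-E|$ and set $V_j=M\eta_j\hat\kappa_j\sigma_z$. Let $V$ be the sum of these mass terms over all discs in the plane, including periodic images. Define

$$G=H+V,\qquad H_j=G-V_j=H+V',\qquad V'=V-V_j .$$

Thus $G$ has every cone gapped, and $H_j$ has exactly one massless cone in the plane. Both operators serve only in the proof.

At every $k$, the symbol of $G$ has one eigenvalue below $I$ and one above. By Fact 2, $I$ lies in a gap of $G$. The projector $\Pi$ below this gap is regular. Its leading symbol is $\Pi_0=(1-\mathbf e\cdot\boldsymbol\sigma)/2$, where $\mathbf e$ is the unit vector along $(h_x,h_y,M\eta_j\kappa_j)$ in $B_j$ and along $(h_x,h_y,0)$ outside the discs.

Since $V_j$ is trace class, the spectrum of $H_j$ in $I$ is discrete. Each normalized eigenvector there obeys $\|V_j\psi\|=\|(G-E)\psi\|\ge\text{const}$, while $\operatorname{Tr}V_j^2=O(1/b)$. So there are $O(1/b)$ such eigenvalues.

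*Every point of $I$ in one of the sets $\operatorname{spec}H$ and $\bigcup_j\operatorname{spec}H_j$ is within $O(b^\infty)$ of the other set.*

In one direction, an eigenvector of $H_j$ satisfies $\psi=(G-E)^{-1}V_j\psi$. Hence $V'\psi\approx0$ and $(H-E)\psi\approx0$.

Conversely, let $E\in I\cap\operatorname{spec}H$ and choose a unit vector with $(H-E)\psi\approx0$. Then $\psi\approx(G-E)^{-1}V\psi$, so $\hat f\psi\approx0$ for every symbol $f$ that is $O(b^\infty)$ near all discs. Let $\rho_j$ equal $1$ near $B_j$, with support in a small neighborhood of it. For each disc $B$ in the plane, let $\rho_B$ and $H_B$ be the corresponding translates of $\rho_j$ and $H_j$, and put $e_B=H_B\hat\rho_B-\hat\rho_BH$.

The symbols of $\sum_B\hat\rho_B^2$ and $\sum_Be_B^\dagger e_B$ are periodic sums of Schwartz symbols. Near the discs they equal $1$ and $0$, respectively, up to $O(b^\infty)$. Therefore

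$$\sum_B\|\hat\rho_B\psi\|^2\approx1,\qquad\sum_B\|(H_B-E)\hat\rho_B\psi\|^2\approx0 .$$

Each $H_B$ is unitarily equivalent to some $H_j$, so the claim follows. With the eigenvalue count, it also proves the statement about (H2) made after Eq. (3).

**Step 2: an integer for each cone.** By (H2) and Step 1, $\operatorname{dist}(\mu,\operatorname{spec}H_j)\ge b^p/2$. Let $R$, $R_j$ and $S$ be the resolvents $(z-\cdot)^{-1}$ of $H$, $H_j$ and $G$, on a contour that encloses the spectrum below $\mu$ and crosses the real axis vertically at $\mu$. The first two are $O(b^{-p})$, and $S$ is regular. We have

$$\begin{aligned}R_j-S&=-SV_jS+SV_jR_jV_jS,\\ R-R_j&=-R_jV'R_j+R_jV'RV'R_j .\end{aligned}\tag{10}$$

The first difference lives in $B_j$ and has a Schwartz kernel. Consequently $R_jV'\approx SV'$ and $V'R_j\approx V'S$, so the second difference lives in the union of the other discs.

Let $P_j$ be the projector of $H_j$ below $\mu$. A trace-class difference of orthogonal projections has integer trace [20], so we may define

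$$N_j=\operatorname{Tr}(P_j-\Pi)\in\mathbb Z,\qquad \nu_j=N_j-\tfrac12 .\tag{11}$$

We claim that

$$\tau\big(\hat\chi(P-\Pi)\big)\approx\Phi N_j,\qquad \tau\big(\hat\chi[\Omega(P)-\Omega(\Pi)]\big)\approx N_j .\tag{12}$$

Let $X(H)$ stand for $P$ or $\Omega(P)$. Since $\partial_iR=R(\partial_iH)R$, it is a contour integral of products of resolvents and derivatives of $H$. Expand each factor using Eq. (10) and $H=G-V_j-V'$. The two rules show that $X(H)-X(H_j)$ lives in the other discs and that $X(H_j)-X(G)$ lives in $B_j$.

Every term of the latter difference begins with a regular operator times $V_j$ or $\partial_iV_j$. By Fact 3, its product with $1-\hat\rho_j$ is $O(b^\infty)$ in trace norm. Also, $\chi-(\rho_j)_{\rm per}$ vanishes near every disc. Equation (9) now gives

$$\tau\big(\hat\chi[X(H)-X(G)]\big)\approx\Phi\operatorname{Tr}\hat\rho_j[X(H)-X(G)]\approx\Phi\operatorname{Tr}[X(H_j)-X(G)].$$

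This proves the first relation in (12).

For the second, take $Q=P_j$ or $Q=\Pi$. Substituting the commutator form of $\partial_i$ in Eq. (5) gives

$$\Phi\,\Omega(Q)=Q+\frac ib\,[QK_xQ,\,QK_yQ].$$

The difference of the last term between $P_j$ and $\Pi$ is a sum of commutators. In each, one entry has a Schwartz kernel, and the other entry and its adjoint preserve Schwartz space. These commutators have zero trace, which proves the second relation.

**Step 3: the value of the integer.** Assume the hypotheses of (iv) and write $\omega=\omega_j$. For $0\le\zeta\le M$, compare

$$D_\zeta=H_j-\varepsilon_j+\zeta\eta_j\hat\kappa_j\sigma_z,\qquad L_\zeta=(J_j\hat q)_x\sigma_x+(J_j\hat q)_y\sigma_y+\zeta\eta_j\sigma_z ,$$

where $\hat q=K-k_j$. The square of $L_\zeta$ is an oscillator:

$$L_\zeta^2=|J_j\hat q|^2-b\det J_j\,\sigma_z+\zeta^2 .$$

Hence $L_\zeta$ has the simple eigenvalues $\zeta$ and $\pm(\zeta^2+\ell\omega^2)^{1/2}$ for $\ell\ge1$. The same identity gives $\|\hat q_i\phi\|\le C(\|L_\zeta\phi\|+\omega\|\phi\|)$.

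Let $\xi$ equal $1$ near $q=0$, with support in $|q|\le\delta$. By (8), the symbols of $D_\zeta$ and $L_\zeta$ differ by $O(|q|^2)$. Taylor's formula and Fact 1 give

$$(D_\zeta-L_\zeta)\hat\xi=\sum_i\hat g_i\hat q_i\hat\xi+O(b),\qquad \sup|g_i|\le C\delta .$$

For a unit vector $\psi$ and $b<b_0(\delta)$, it follows that

$$\|(D_\zeta-L_\zeta)\hat\xi\psi\|\le C\delta\,\big(\|L_\zeta\hat\xi\psi\|+\omega\big),\tag{13}$$

with $C$ independent of $\delta$ and $\zeta$.

Fix $\Lambda$, and suppose $D_\zeta\psi=E\psi$ with $|E|\le\Lambda\omega$. By (8), the symbol of $D_\zeta-E$ is uniformly invertible near $\operatorname{supp}(1-\xi)$. Fact 2 then gives $\hat\xi\psi\approx\psi$. For small $\delta$, Eq. (13) yields $\|(L_\zeta-E)\hat\xi\psi\|\le C_\Lambda\delta\omega$. Since $\delta$ is arbitrary, $E$ is within $o(\omega)$ of $\operatorname{spec}L_\zeta$, uniformly in $\zeta$.

In particular, no eigenvalue of $D_\zeta$ crosses $-\omega/2$ as $\zeta$ varies. The corresponding integer (11) is continuous in $\zeta$, and it vanishes at $\zeta=M$, where $D_M=G-\varepsilon_j$. Thus $N_j=0$ at $\mu=\varepsilon_j-\omega/2$.

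At $\zeta=0$, each fixed eigenfunction of $L_0$ is built from Hermite functions concentrated at $|q|=O(b^{1/2})$. By (13) it is an approximate eigenvector of $D_0$, so $D_0$ has an eigenvalue within $o(\omega)$ of each level $\operatorname{sgn}(\ell)\sqrt{|\ell|}\,\omega$. It has only one, since two would give two almost orthogonal approximate eigenvectors for a simple level of $L_0$. The integer $N_j$ rises by one at each eigenvalue, so $N_j=\lfloor x_j\rfloor+1$. This proves (iv).

**Step 4: the half.** Suppose that $h_0=0$. Then (H1) holds for a small interval about zero, and (8) holds for every cone. Put $\mu_\pm=\pm\frac12\min_j\omega_j$. By Steps 1 and 3, both energies satisfy (H2), with $N_j=1$ at $\mu_+$ and $N_j=0$ at $\mu_-$.

Since $\sigma_zH\sigma_z=-H$, the two Fermi projectors obey $\sigma_zP_+\sigma_z=1-P_-$. The window commutes with $\sigma_z$, so

$$\tau(\hat\chi P_+)+\tau(\hat\chi P_-)=2\langle\chi\rangle$$

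exactly. Substituting Eq. (12), we find

$$\tau(\hat\chi\Pi)\approx\langle\chi\rangle-\Phi/2\qquad\text{when }h_0=0 .\tag{14}$$

**Step 5: the ramp.** Let $H^\lambda$ have the symbol (4), and let $W$ be the propagator of $G^\lambda=H^\lambda+V$. Because $a_i\ge1$, the operator $G^\lambda$ has a gap around $\lambda\mu$ that is uniform in $\lambda$ and $b$. Denote the projector below it by $\Pi^\lambda$.

We use the adiabatic theorem [25] in the following form. For a smooth, bounded, gapped family whose derivatives vanish at both ends, the evolution carries the initial spectral projector to the final one up to $O(T^{-N})$ in norm, for every $N$. The constants depend only on the gap and on the norms of the derivatives. Hence $W\Pi W^\dagger\approx\Pi^0$, and Eq. (14) applies to $\Pi^0$.

Next we show that the ramp is too short to connect separated momenta. For scalar cutoffs $f,g$ with separated supports, and all times $s,s'$ in the ramp,

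$$\hat f\,U(s,s')\,\hat g\approx0 .\tag{15}$$

Choose $f_0=f,f_1,\dots,f_N$, all separated from $g$, with $f_{i+1}=1$ near $\operatorname{supp}f_i$. Put $y_i=\sup_{s,s'}\|\hat f_iU(s,s')\hat g\|$. The commutator $[H^\lambda,\hat f_i]$ is $O(b)$, and it is $\approx[H^\lambda,\hat f_i]\hat f_{i+1}$. Integrating the time derivative of $U^\dagger\hat f_iU\hat g$ gives

$$y_i\le C_i\,bT\,y_{i+1}+O(b^\infty).$$

So $y_0=O(b^{(1-\gamma)N})$ for every $N$, which is Eq. (15). The same argument applies to $W$.

Now let $f$ vanish near all discs. Since $P-\Pi$ and $V$ live in the discs, Eq. (15) and Duhamel's formula give

$$\hat fU(s)(P-\Pi)\approx0,\qquad \hat f\,[U(s)-W(s)]=i\int_0^s\hat f\,W(s,s')VU(s')\,ds'\approx0 .$$

Consider

$$Y=U^\dagger\hat\chi U-\hat\chi=i\int_0^TU(s)^\dagger[H^\lambda,\hat\chi]U(s)\,ds .$$

The commutator lives in $\operatorname{supp}\nabla\chi$, away from the discs, and it is $\approx[G^\lambda,\hat\chi]$. Therefore $Y(P-\Pi)\approx0$ and $Y\approx W^\dagger\hat\chi W-\hat\chi$. It follows that

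$$\begin{aligned}\tau(\hat\chi UPU^\dagger)&=\tau(\hat\chi P)+\tau(YP)\\&\approx\tau\big(\hat\chi(P-\Pi)\big)+\tau(\hat\chi W\Pi W^\dagger)\\&\approx\Phi N_j+\langle\chi\rangle-\Phi/2 .\end{aligned}$$

This proves (i).

**Step 6: the static count.** Take $a_i=1$ in Eq. (4). Write $\Pi$ for $\Pi^\lambda$ and $\Pi'$ for its $\lambda$ derivative. Since $\Pi'$ is off-diagonal with respect to $\Pi$,

$$\tau(\hat\chi\Pi')=-2\operatorname{Re}\,\tau\big(\Pi[\hat\chi,\Pi](1-\Pi)\Pi'\big).$$

The commutator has leading symbol $ib\{\chi,\Pi_0\}$, supported outside the discs. Since $\Pi_0$ is independent of $\lambda$, the symbol of $\Pi'$ is $O(b)$.

Let $|\pm\rangle$ be the band eigenvectors outside the discs. Differentiating $[G^\lambda,\Pi]=0$ gives $[G^\lambda,\Pi']=-[\hat h_0,\Pi]$. The $+-$ element of the symbol of $\Pi'$ is therefore

$$-\frac{ib}{2|d|}\langle+|\{h_0,\Pi_0\}|-\rangle+O(b^2).$$

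In this region $\Pi_0$ depends only on $\varphi$, and $|\langle+|\partial_\varphi\Pi_0|-\rangle|=1/2$. Hence

$$\tau(\hat\chi\Pi')=-\frac{b^2}{4}\left\langle\frac{\{\chi,\varphi\}\{h_0,\varphi\}}{|d|}\right\rangle+O(b^3).$$

Integrating from $\lambda=0$ to $1$ and using Eqs. (12) and (14) proves (ii).

**Step 7: the Hall conductivity.** Inserting the leading symbol of $\Pi$ in Eq. (5) gives

$$\tau(\hat\chi\,\Omega(\Pi))=-\frac1{4\pi}\int\chi\;\mathbf e\cdot(\partial_x\mathbf e\times\partial_y\mathbf e)\,d^2k+O(b).$$

Outside the discs $\mathbf e$ lies on the equator, and the integrand vanishes. On $B_j$ it stays in the hemisphere $\eta_je_z\ge0$, and on the boundary it winds $\eta_j$ times around the equator. The integral is thus $2\pi\eta_j^2=2\pi$. With Eq. (12), this gives $\tau(\hat\chi\,\Omega(P))=\nu_j+O(b)$.

Summing over windows that form a partition of unity, we get $\mathcal C-\sum_j\nu_j=O(b)$. The left side lies in $\frac12\mathbb Z$, so it vanishes for small $b$. This proves (iii) and completes the proof. ∎

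As an illustration, insert in (iv) the parameters $\alpha=\pi/2+0.05$, $\beta=\pi/2-0.05$ and $\Phi=1/121$ of Ref. [6]. The Dirac energies are approximately $0,\ 0.2,\ -0.2,\ 0$, and $\omega_j\simeq0.644$. As $\mu$ rises from zero, the formula gives $\mathcal C=1,2,3,5,6,7,9,10$, the sequence found numerically there. On the first plateau, the four windows separately give $(\frac12,-\frac12,\frac12,\frac12)$.

## IV. DETECTION

A TOF image records the canonical momentum $k$, whereas the window refers to $K$. In the gauge of Eq. (1) they differ by $bm$, so the column index must be roughly known. We therefore image a strip, in the spirit of hybrid TOF imaging [16].

After the ramp, freeze the hopping and transfer atoms to imaging states with the spin-independent amplitude $w_m=e^{-b(m-m_0)^2/2}$, centered on a column $m_0$. Let $\mathcal N(k)$ be the spin-summed quasimomentum distribution of these atoms, per row and divided by $\sum_mw_m^2$. We claim that

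$$\nu_j=\frac1\Phi\Big\langle\chi(k)\,\big[\mathcal N(k_x,k_y+bm_0)-1\big]\Big\rangle+O(\Phi^\infty).\tag{16}$$

Thus the image has a flat background of one atom per momentum state, and the excess around cone $j$ is $\nu_j$ atoms per flux quantum. One value of the flux suffices.

To prove Eq. (16), expand $UPU^\dagger=\sum_r\varrho_re^{ir\cdot K}$, where $|\operatorname{tr}\varrho_r|\le2$. Equation (2) gives

$$\mathcal N(k_x,k_y+bm_0)=\sum_rF_r\operatorname{tr}\varrho_r\,e^{ir\cdot k},\qquad F_r=\frac{\sum_mw_mw_{m-r_x}e^{-ibr_y(m-m_0-r_x/2)}}{\sum_mw_m^2}.$$

We have $|F_r|\le1$ for all $r$. For $|r|\le1/b$, Poisson summation gives $F_r=e^{-b|r|^2/4}+O(b^\infty)$ uniformly. The Fourier coefficients of $\chi$ with $|r|>1/b$ have total weight $O(b^\infty)$.

The weighted count is therefore $\tau(\hat\chi_bUPU^\dagger)+O(b^\infty)$, where $\chi_b=e^{b\nabla^2/4}\chi$. This Gaussian smoothing preserves $\langle\chi\rangle$. On slightly smaller neighborhoods of the discs it changes $\chi$ and its derivatives by $O(b^\infty)$. So $\chi_b$ is a window up to a negligible error, and Eq. (6) gives Eq. (16). Since $\chi_b-\chi=O(b)$, Eq. (7) also holds for the image taken without the ramp.

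The static correction can be evaluated for Eq. (1). Let $\chi$ approach the indicator of the square $|q_x|,|q_y|<\pi/2$ in the coefficient of $\Phi^2$ in Eq. (7). Only the four edges contribute, and the normal derivative of $\varphi$ vanishes on them. The leading error in the inferred $\nu_j$ becomes

$$\frac\Phi2\big[c\,\Gamma(\sin\alpha,\sin\beta)+c'\,\Gamma(\sin\beta,\sin\alpha)\big],\qquad \Gamma(x,y)=\int_{-\pi/2}^{\pi/2}\frac{x^2y^2\cos^2q\;dq}{(x^2+y^2\sin^2q)^{5/2}}\le\frac{\pi y^2}{2x^3}.\tag{17}$$

This is nonzero, for example, when $\beta=\pi/2\ne\alpha$. The static count is then not quantized beyond leading order, and the ramp is what removes the corrections. For the parameters of Ref. [6], however, expression (17) is below $7\times10^{-4}$ in magnitude, so a first experiment could omit the ramp.

## V. DISCUSSION AND SUMMARY

We close with the experimental scales. At $\Phi=1/121$ the strip has an effective width $\sum_mw_m^2\simeq8$ sites. For free fermions the variance of the weighted count is at most its mean. Sampling $N_s$ effective sites with a quarter-zone window thus gives a statistical error in $\nu_j$ of at most about $1/(2\Phi\sqrt{N_s})$. An error of $0.1$ needs $N_s\simeq4\times10^5$, or roughly 500 images of a strip 100 sites long.

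At temperature $\Theta$, the initial one-particle density matrix differs from $P$ by at most $e^{-\Delta/k_B\Theta}$ in norm, where $\Delta=\operatorname{dist}(\mu,\operatorname{spec}H)$. The ramp preserves this bound, so the added error in $\nu_j$ is $O(\Phi^{-1}e^{-\Delta/k_B\Theta})$.

There is no conflict with TKNN. The number $\nu_j$ is the Streda coefficient of one cone and its share of Eq. (5), while the conductivity of the whole sample remains the integer $\sum_j\nu_j$. The theorem concerns a clean, homogeneous, noninteracting gas, and its use in a trap relies on the local density approximation, as in Ref. [6]. It is also asymptotic. We have not computed the constants in the remainders, so the figures quoted at $\Phi=1/121$ are leading-order estimates.

In summary, the half-odd number of each Dirac cone, previously inferred from sequences of total Chern numbers, can be obtained directly by counting atoms. After a short ramp of the gauge fluxes, the count is quantized to all orders in the Abelian flux, and the numbers of all cones add up exactly to the TKNN integer.
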